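# Empirical copulas on general sets: asymptotics, sharp conditions and risk aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit theory of the empirical copula is well developed on rectangles. Its asymptotic normality on other sets, even on a single one, has been posed as an open problem. We solve this problem in every dimension for copulas whose density has partial derivatives that are integrable against the weights $\sqrt{u_j(1-u_j)}$. This covers the Gaussian, Student, Clayton, Gumbel and Frank families. The empirical checkerboard copula is asymptotically normal on every Borel set, and the associated process converges weakly over every uniformly bounded Donsker class. The classical empirical copula has the same limit on convex sets, on lower sets, and uniformly over VC classes of such sets. Among copulas that dominate a multiple of Lebesgue measure, our condition is also necessary for the functional limit theorem. We further obtain a consistent bootstrap, a central limit theorem for Latin hypercube sampling with dependence for all bounded measurable integrands, and a functional central limit theorem for the Iman–Conover estimator of an aggregated risk distribution with arbitrary margins.

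## 1 Introduction

Few events of practical interest are rectangles. An insurer is ruined when a sum of losses exceeds its capital, and a structure fails when a nonlinear function of several loads crosses a threshold. On the copula scale, such events are sets with slanted or curved boundaries. The natural rank-based estimator of their probability is the empirical copula, viewed as a random measure. The same measure drives two standard simulation methods: Latin hypercube sampling with dependence (Stein, 1987; Packham and Schmidt, 2010) and the reordering method of Iman and Conover (1982).

On rectangles, the empirical copula process converges weakly under mild conditions (Rüschendorf, 1976; Fermanian et al., 2004; Segers, 2012). The theory extends to integrals of functions that are differentiable (van der Vaart and Wellner, 2007) or of bounded Hardy–Krause variation (Aistleitner et al., 2012; Radulović et al., 2017), and to unbounded scores with similar local regularity (Ruymgaart, 1974; Berghaus et al., 2017). The indicator of a disc or of a slanted half-plane has neither property. The difficulty is that passing to ranks deforms a set by a random monotone map in each coordinate. Rectangles remain rectangles, whereas the possible images of a single half-plane form a class that is not Donsker.

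**Distributional theory beyond rectangles.** Mainik (2015) identified this obstacle in the context of risk aggregation. He proved the rate $O_{\mathbb P}(n^{-1/2})$ for the Iman–Conover estimator under conditions that cover bounded copula densities and the bivariate Clayton and positively correlated Gaussian copulas. He regarded a limit distribution as out of reach, and his Remark 3.3(b) states a uniform central limit theorem for the empirical copula on the relevant sets as an open problem. Radulović et al. (2017) ask over which function classes the empirical copula process converges. Clémençon et al. (2023) write that "the asymptotic normality of the empirical copula in even a single non-rectangular set is to this day an open problem". Positive results are available in two special situations. For the independence copula, the ranks are uniform random permutations and the theorems of Hoeffding (1951) and Owen (1992) apply. In the bivariate tail, Einmahl et al. (2001) and Einmahl and Segers (2009) treat the particular sets that define the angular measure.

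**Our contribution.** We give an explicit linearization of the empirical copula that requires no regularity of the set or function at which it is evaluated. It holds uniformly over every bounded Donsker class (Theorem 2.2). Under a positivity assumption, the smoothness we impose on the copula is exactly what such a statement requires (Theorem 3.1). Corollary 2.3 and Theorem 4.2 supply the two limit theorems left open by Mainik (2015), and Corollary 4.1 extends Owen's theorem to dependent inputs. We do not treat unbounded functions, nor do we determine how much less smoothness suffices for one particular set.

The starting point is an idea of Bücher and Krali (2026). They linearize a rank-based average over a thin tail slab by placing the regularity assumption on the conditional distribution given the coordinate that defines the slab. Ranking fixes the number of observations in the slab, and its effect is to center the score at its conditional mean. We apply this mechanism to about $\sqrt n$ slabs in each coordinate simultaneously. Their score is Lipschitz in the remaining coordinate, whereas ours may be rough in all of them. The additional ingredient is therefore an exchange argument that compares the sample of ranks with slab averages. It uses the acceptance rule of Metropolis et al. (1953). Random exchanges within disjoint pairs, given the order statistics, also appear in the conditional permutation test of Berrett et al. (2020). The general strategy of passing from smooth to rough scores by a continuity estimate goes back to Hájek (1968).

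**Organization of the paper.** Section 2 contains the conditions, the limit theorems and the key estimate. Section 3 gives the converse, and Section 4 treats the two simulation methods. The proofs are in Appendix A, except for that of the key estimate, which occupies Appendix B.

## 2 The empirical copula as a measure

### 2.1 Definition and regularity conditions

Let $d\ge2$, and consider $n$ IID observations from a distribution on $\mathbb R^d$ with continuous margins and copula $C$. We identify $C$ with a probability measure on $(0,1]^d$. Only ranks will be used, so we may take the observations to be $U_1,\dots,U_n\sim C$. Let $R_{ij}$ be the rank of $U_{ij}$ among $U_{1j},\dots,U_{nj}$, and let $R_i=(R_{i1},\dots,R_{id})$.

Put $I_s=((s-1)/n,s/n]$. For $r\in[n]^d$, let $\langle r\rangle$ denote the uniform distribution on the cell $I_{r_1}\times\dots\times I_{r_d}$. The classical empirical copula and the empirical checkerboard copula (see, e.g., Genest et al., 2014) are
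$$
\widehat C_n^\circ=\frac1n\sum_{i=1}^n\delta_{R_i/n},\qquad \widehat C_n=\frac1n\sum_{i=1}^n\langle R_i\rangle .
$$
Their CDFs differ by at most $d/n$. The first measure is carried by the rational points, so a statement about all Borel sets must concern the second.

We write $\mu f=\int f\,d\mu$ and $\|\mu\|_{\mathcal F}=\sup_{f\in\mathcal F}|\mu f|$, denote Lebesgue measure by $\lambda$, and set
$$
\mathbb C_n=\sqrt n(\widehat C_n-C),\qquad \mathbb G_n=\frac1{\sqrt n}\sum_{i=1}^n(\delta_{U_i}-C).
$$
All classes consist of Borel functions and are assumed pointwise measurable: every member is the pointwise limit of a sequence from a fixed countable subclass. Once a coordinate $j$ is fixed, $(t,v)$ denotes the point with $j$th coordinate $t$ and remaining coordinates $v$.

**Condition (A).** The copula has a density $c$. For each $j\in[d]$, the distributional derivative $\partial_jc$ on $(0,1)^d$ is a function, and
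$$
\kappa_j(t)=\int|\partial_jc(t,v)|\,dv
$$
is integrable on compact subsets of $(0,1)$.

The function $c(t,\cdot)$ is the conditional density of the other coordinates given that the $j$th equals $t$. Thus $\kappa_j(t)$ is the speed at which this conditional density moves in $L^1$. The next condition limits the speed near the end points.

**Condition (I).** Condition (A) holds and, with $w(t)=\sqrt{t(1-t)}$,
$$
\int_0^1w(t)\kappa_j(t)\,dt<\infty,\qquad j\in[d].
$$

The density may be unbounded and may vanish on open sets.

**Example 2.1.** In every dimension, Condition (I) holds for Gaussian and Student copulas with nonsingular correlation matrix, for Clayton copulas with positive parameter, and for Gumbel copulas; see Appendix A.1. It also holds whenever $c$ is continuously differentiable on the closed cube, as for Frank copulas. It is preserved by finite mixtures and by reflections of coordinates.

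### 2.2 Linearization and asymptotic normality

For a bounded Borel function $f$, define
$$
g_{j,f}(t)=\int f(t,v)\,c(t,v)\,dv,\qquad h_{j,f}(t)=\int f(t,v)\,\partial_jc(t,v)\,dv,
$$
and
$$
\psi_{j,f}(x)=g_{j,f}(x)-Cf+\int_0^1\{\mathbf 1(x\le t)-t\}\,h_{j,f}(t)\,dt,\qquad
\phi_f(u)=f(u)-Cf-\sum_{j=1}^d\psi_{j,f}(u_j).
$$
Under Condition (I), these functions are centered, and they are square integrable by Minkowski's inequality. The term $g_{j,f}$ centers $f$ at its conditional mean. The term $h_{j,f}$ accounts for the change of the conditional distribution between an observation and its normalized rank. No derivative of $f$ occurs.

**Theorem 2.2.** *Suppose that Condition (I) holds, and let $\mathcal F$ be a uniformly bounded $C$-Donsker class. Then*
$$
\sup_{f\in\mathcal F}|\mathbb C_nf-\mathbb G_n\phi_f|=o_{\mathbb P}(1).
$$
*Moreover, $\mathbb C_n\rightsquigarrow\mathbb C$ in $\ell^\infty(\mathcal F)$, where $\mathbb C$ is a tight centered Gaussian process with covariance function $C(\phi_{f_1}\phi_{f_2})$. In particular, for every Borel set $A$,*
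$$
\sqrt n\{\widehat C_n(A)-C(A)\}\rightsquigarrow\mathcal N\big(0,\,C\phi_{\mathbf 1_A}^2\big).
$$

For $f=\mathbf 1_{(0,a]}$ one finds $\psi_{j,f}(x)=\partial_jC(a)\{\mathbf 1(x\le a_j)-a_j\}$, which gives the familiar limit on rectangles. Under independence, $h_{j,f}=0$ and $\phi_f$ is the non-additive part of $f$, as in Owen (1992).

A mild geometric assumption lets us return to the classical estimator.

**Corollary 2.3.** *Suppose that Condition (I) holds. Let $\mathcal A$ be a VC class of Borel sets such that, for some $q\in\mathbb N$, every line parallel to a coordinate axis meets every $A\in\mathcal A$ in at most $q$ intervals. Then*
$$
\sup_{A\in\mathcal A}|\widehat C_n^\circ(A)-\widehat C_n(A)|=o_{\mathbb P}(n^{-1/2}).
$$
*Hence the conclusions of Theorem 2.2 hold for $\sqrt n(\widehat C_n^\circ-C)$ on $\mathcal A$.*

The corollary applies to any single convex or lower Borel set, and to the classes of closed half-spaces and of ellipsoids. For arbitrary quantile functions $H_j^{-1}$, it also applies to the nested lower sets $\{u:\sum_jH_j^{-1}(u_j)\le y\}$, $y\in\mathbb R$. This is the class in Remark 3.3(b) of Mainik (2015). The proof is unchanged if the ranks are divided by $n+1$.

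The limit can be approximated without estimating $\partial_jc$. Let $\xi_1,\xi_2,\dots$ be independent Rademacher signs, independent of the data. Let $\widehat C_n^{\pm}$ be the empirical checkerboard copulas of the subsamples $\{U_i:\xi_i=\pm1\}$, each ranked separately and set to zero if the subsample is empty.

**Corollary 2.4 (Half-sample bootstrap).** *In the setting of Theorem 2.2, $\sqrt n(\widehat C_n^+-\widehat C_n^-)/2$ converges weakly to $\mathbb C$ in $\ell^\infty(\mathcal F)$, conditionally on the data in probability.*

### 2.3 The key estimate

For a countable class $\mathcal F$ of functions with values in $[-1,1]$, put
$$
\sigma(\mathcal F)=\sup_{f\in\mathcal F}C|f|,\qquad \mathcal R_n(\mathcal F)=\frac1{\sqrt n}\,\mathbb E\Big\|\sum_{i=1}^n\xi_i\delta_{U_i}\Big\|_{\mathcal F}.
$$
We call a sequence $(\mathcal F_n)$ of such classes *negligible* if $\sigma(\mathcal F_n)\to0$ and $\mathcal R_n(\mathcal F_n)\to0$. This property refers only to the independent observations. It nevertheless controls the ranks.

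**Proposition 2.5.** *Under Condition (I), $\|\mathbb C_n\|_{\mathcal F_n}=o_{\mathbb P}(1)$ for every negligible sequence $(\mathcal F_n)$.*

The proof rests on the following observation. If the $j$th coordinates of two observations differ by $O(n^{-1/2})$, then exchanging these coordinates hardly changes the likelihood, and it leaves all marginal order statistics intact. The observation of rank $s$ can therefore be traded for one drawn from a fixed slab around $s/n$. Doing so in each coordinate turns $\widehat C_n$ into a weighted histogram on a deterministic grid, in which no randomly deformed sets occur.

## 3 Necessity of the conditions

**Theorem 3.1.**

*(a) Suppose that, on every compact subset of $(0,1)^d$, the copula $C$ dominates a positive multiple of $\lambda$. If $\mathbb C_n(A)$ converges in distribution to a possibly degenerate normal law for every Borel set $A$, then Condition (A) holds.*

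*(b) Suppose that $C\ge c_0\lambda$ for some $c_0>0$. Then $\mathbb C_n$ converges weakly to a tight Gaussian process in $\ell^\infty(\mathcal F)$ for every uniformly bounded $C$-Donsker class $\mathcal F$ if and only if Condition (I) holds.*

**Example 3.2.** Let $c(u_1,u_2)=1+a(u_1)a(u_2)$, where $a$ is continuous and nowhere differentiable, $|a|\le1/2$ and $\int_0^1a=0$. The density is continuous and bounded away from zero, and the empirical copula process converges on rectangles (Segers, 2012). By Theorem 3.1(a), asymptotic normality nevertheless fails on some Borel set.

## 4 Latin hypercubes and risk aggregation

Latin hypercube sampling with dependence estimates $Cf$ by
$$
\widehat I_n(f)=\frac1n\sum_{i=1}^nf\Big(\frac{R_i-\zeta_i}n\Big),
$$
where the $\zeta_i$ are IID uniform on the cube and independent of the $U_i$. The central limit theorem of Aistleitner et al. (2012) needs less smoothness of $C$ than Condition (I), but it requires $f$ to have bounded Hardy–Krause variation.

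**Corollary 4.1.** *Under Condition (I), $\sqrt n\{\widehat I_n(f)-Cf\}\rightsquigarrow\mathcal N(0,C\phi_f^2)$ for every bounded Borel function $f$.*

The Iman–Conover method starts from $d$ independent samples of size $n$ with arbitrary CDFs $H_1,\dots,H_d$, and reorders them so that their ranks become $R_1,\dots,R_n$. Represent these samples as $H_j^{-1}(U'_{ij})$, where the $U_{ij}'$ are IID uniform and independent of the $U_i$. Let $Q_{nj}$ be the empirical quantile function of $U'_{1j},\dots,U'_{nj}$, and let $Q_n(u)=(Q_{nj}(u_j))_{j\in[d]}$. On the uniform scale, the reordered sample has empirical measure
$$
\widetilde C_n=\frac1n\sum_{i=1}^n\delta_{Q_n(R_i/n)}.
$$

**Theorem 4.2.** *Suppose that Condition (I) holds, and let $\mathcal F$ be a uniformly bounded VC-subgraph class. Then*
$$
\sup_{f\in\mathcal F}\Big|\sqrt n(\widetilde C_n-C)f-\frac1{\sqrt n}\sum_{i=1}^n\Big\{\phi_f(U_i)+\sum_{j=1}^d\psi_{j,f}(U_{ij}')\Big\}\Big|=o_{\mathbb P}(1).
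$$
*Moreover, $\sqrt n(\widetilde C_n-C)$ converges weakly in $\ell^\infty(\mathcal F)$ to a tight centered Gaussian process with covariance function*
$$
C(\phi_{f_1}\phi_{f_2})+\sum_{j=1}^d\int_0^1\psi_{j,f_1}(x)\psi_{j,f_2}(x)\,dx.
$$

For a Borel aggregation function $\Psi:\mathbb R^d\to\mathbb R$, take
$$
f_y(u)=\mathbf 1\big\{\Psi(H_1^{-1}(u_1),\dots,H_d^{-1}(u_d))\le y\big\},\qquad y\in\mathbb R.
$$
These are indicators of nested sets, so they form a VC class. The function $y\mapsto Cf_y$ is the CDF of the aggregated risk, and $y\mapsto\widetilde C_nf_y$ is its Iman–Conover estimator. Theorem 4.2 thus gives a functional central limit theorem in $\ell^\infty(\mathbb R)$. The margins may be discrete or heavy-tailed, and $\Psi$ need not be monotone.

## A Proofs

The letter $K$ denotes constants that may change between occurrences, and $[x,y]$ is the interval between $x$ and $y$ in either order. By pointwise measurability and dominated convergence, suprema may be taken over countable classes. We use three standard facts.

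**(F1)** For independent random finite measures $\nu_i$ of bounded mass, $\mathbb E\|\sum(\nu_i-\mathbb E\nu_i)\|_{\mathcal F}\le2\mathbb E\|\sum\xi_i\nu_i\|_{\mathcal F}$ (symmetrization). For fixed $\nu_i$ and $|b_i|\le1$, $\mathbb E\|\sum\xi_ib_i\nu_i\|_{\mathcal F}\le\mathbb E\|\sum\xi_i\nu_i\|_{\mathcal F}$ (contraction). Also, $\mathcal R_n(\{|f|:f\in\mathcal F\})\le2\mathcal R_n(\mathcal F)$. See Ledoux and Talagrand (1991, Lemma 6.3, Theorems 4.4 and 4.12).

**(F2)** A Donsker class $\mathcal F$ bounded by one is totally bounded in $L^2(C)$. For every $\delta_n\downarrow0$, the classes $\{(f_1-f_2)/2:f_1,f_2\in\mathcal F,\ \|f_1-f_2\|_{L^2(C)}<\delta_n\}$ form a negligible sequence. See van der Vaart and Wellner (1996, Lemma 2.3.6 and Corollary 2.3.12).

**(F3)** Say that classes $\mathcal F_n$ bounded by one have *polynomial entropy* if their $L^2(P)$ covering numbers at radius $\delta\le1$ are at most $(K/\delta)^K$, uniformly in $P$ and $n$. For such classes, $\sigma(\mathcal F_n)\to0$ implies negligibility. Indeed, Dudley's entropy bound gives $\mathcal R_n(\mathcal F_n)\le K\,\mathbb E\{\sup_fn^{-1}\sum_i|f(U_i)|\}^{1/4}\le K$. Applying (F1) and Jensen's inequality to the middle term yields $\mathcal R_n(\mathcal F_n)\le K\{\sigma(\mathcal F_n)+n^{-1/2}\}^{1/4}$.

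We also record some consequences of Condition (I). When working in coordinate $j$, we choose a version of $c$ such that $c(\cdot,v)$ is locally absolutely continuous for almost every $v$. For $L>0$, let
$$
\gamma_j^L=(|\partial_jc|-Lc)_+,\qquad\kappa_j^L(t)=\int\gamma_j^L(t,v)\,dv,\qquad J(L)=\sum_{j=1}^d\int_0^1w\,\kappa_j^L .
$$
Since $\partial_jc=0$ almost everywhere on $\{c=0\}$, dominated convergence gives $J(L)\to0$ as $L\to\infty$.

For $x<y$, integrate the inequality $\partial_t\{e^{Lt}c(t,v)\}\ge-e^{Lt}\gamma_j^L(t,v)$ from $x$ to $y$. Arguing symmetrically for $x>y$, we obtain
$$
c(x,v)-c(y,v)\le L|x-y|\,c(x,v)+\int_{[x,y]}\gamma_j^L(t,v)\,dt.\tag{A.1}
$$

Finally, let $F$ and $Q$ be the empirical CDF and quantile function of $n$ IID uniform variables. For almost every $z$, the set of $t$ with $z\in[t,Q(t)]$ has length $|F(z)-z|$, whose mean is at most $w(z)/\sqrt n$. Together with the Dvoretzky–Kiefer–Wolfowitz inequality, this gives
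$$
\mathbb E\int_0^1\!\int_{[t,Q(t)]}\kappa_j^L(z)\,dz\,dt\le\frac{J(L)}{\sqrt n},\qquad\mathbb E\sup_t|Q(t)-t|^2\le\frac Kn.\tag{A.2}
$$

### A.1 Proofs for Section 2

*Proof of the claims in Example 2.1.* Write the coordinates as $F(X_1),\dots,F(X_d)$ for a smooth, strictly monotone $F$. Let $p(y\mid x)$ be the conditional density of $X_{-j}$ given $X_j=x$. A change of variables gives
$$
\int_0^1w\kappa_j=\int w(F(x))\,\rho(x)\,dx,\qquad\rho(x)=\int|\partial_xp(y\mid x)|\,dy.
$$
In the Gaussian case, $\rho$ is constant and $w\circ F$ is integrable. In the Student case with $\nu$ degrees of freedom, $|\partial_x\log p(y\mid x)|\le K/(1+|x|)$ and $w(F(x))=O(|x|^{-\nu/2})$.

For an Archimedean copula with completely monotone generator $F$, we have $p(y\mid x)=|F^{(d)}(x+\sum_l y_l)|/|F'(x)|$, whence $\rho\le2F''/|F'|$. For the Clayton generator $(1+x)^{-1/\vartheta}$, this bound is $K/(1+x)$. For the Gumbel generator $\exp(-x^{1/\vartheta})$, it is at most $2(x^{-1}+x^{1/\vartheta-1})$. In each case the integral is finite. ∎

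*Proof of Theorem 2.2.* Assume that $|f|\le1$ on $\mathcal F$. Let $\Lambda_nf=\mathbb C_nf-\mathbb G_n\phi_f$, which is linear in $f$. Let $\alpha_{nj}$ be the uniform empirical process of the $j$th coordinates.

*Step 1: smooth functions.* Let $f\in C_c^\infty((0,1)^d)$. Since $R_{ij}/n-U_{ij}=\alpha_{nj}(U_{ij})/\sqrt n$, Taylor's formula gives
$$
\mathbb C_nf=\mathbb G_nf+\sum_j\frac1n\sum_i\partial_jf(U_i)\alpha_{nj}(U_{ij})+o_{\mathbb P}(1)
=\mathbb G_nf+\sum_j\int\partial_jf(u)\alpha_{nj}(u_j)\,dC(u)+o_{\mathbb P}(1).
$$
The second equality is the Hoeffding projection of a V-statistic with bounded kernel. As $\int\partial_jf(t,v)c(t,v)\,dv=g_{j,f}'(t)-h_{j,f}(t)$, integration by parts shows that
$$
\psi_{j,f}(x)=-\int\partial_jf(u)\{\mathbf 1(x\le u_j)-u_j\}\,dC(u).\tag{A.3}
$$
Hence $\Lambda_nf=o_{\mathbb P}(1)$. This step uses only Condition (A).

*Step 2: negligible sequences.* Let $(\mathcal F_n)$ be negligible. By (F1), $\mathbb E\|\mathbb G_n\|_{\mathcal F_n}\to0$. The same holds for the process $n^{-1/2}\sum_i\{g_{j,f}(U_{ij})-Cf\}$, because it is the conditional expectation of $\mathbb G_nf$ given the $j$th coordinates. Furthermore, $|\partial_jc|\le Lc+\gamma_j^L$ implies
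$$
\mathbb E\sup_{f\in\mathcal F_n}\Big|\int_0^1\alpha_{nj}h_{j,f}\Big|\le KL\sigma(\mathcal F_n)+J(L).
$$
Let $n\to\infty$ and then $L\to\infty$. It follows that the empirical processes of $\psi_{j,f}$ and of $\phi_f$ tend to zero in probability, uniformly over $\mathcal F_n$. With Proposition 2.5, we get $\|\Lambda_n\|_{\mathcal F_n}=o_{\mathbb P}(1)$.

*Step 3: approximation.* Fix a Borel function $f$ with $|f|\le1$. Choose $f_k\in C_c^\infty((0,1)^d)$ with $|f_k|\le1$ and $f_k\to f$ in $L^2(C)$. By Step 1, $\Lambda_nf_{k_n}=o_{\mathbb P}(1)$ if $k_n\to\infty$ slowly enough. The singletons $\{(f-f_{k_n})/2\}$ are negligible, so $\Lambda_nf=o_{\mathbb P}(1)$ by Step 2.

Next, choose a finite $\delta$-net of $\mathcal F$ in $L^2(C)$ for each $\delta>0$. If $\delta_n\downarrow0$ slowly enough, the maximum of $|\Lambda_n|$ over the $\delta_n$-net is $o_{\mathbb P}(1)$. By (F2) and Step 2, $\|\Lambda_n\|_{\mathcal F}=o_{\mathbb P}(1)$.

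Fact (F2) and Step 2 also show that $f\mapsto\mathbb G_n\phi_f$ is asymptotically equicontinuous with respect to the $L^2(C)$ distance. Weak convergence now follows from the multivariate central limit theorem. ∎

*Proof of Corollary 2.3.* Let $f_{n,A}(u)=\mathbf 1_A(\lceil nu\rceil/n)-\mathbf 1_A(u)$, so that $\widehat C_n^\circ(A)-\widehat C_n(A)=\widehat C_nf_{n,A}$. Rounding one coordinate at a time gives $|f_{n,A}|\le\sum_j\mathbf 1_{E_j}$, where each line in direction $j$ meets $E_j$ in a set of length at most $2q/n$. For $\tau<1/4$,
$$
\int\sup_{\tau\le t\le1-\tau}c(t,v)\,dv\le2+\int_\tau^{1-\tau}\kappa_j\le K\tau^{-1/2}.
$$
Thus $C(E_j)\le2\tau+Kq\tau^{-1/2}/n$. With $\tau=n^{-2/3}$, we obtain $\sup_AC|f_{n,A}|=O(n^{-2/3})$.

The classes $\{f_{n,A}:A\in\mathcal A\}$ have polynomial entropy, since taking preimages does not increase VC dimension. By (F3) and Proposition 2.5, $\sup_A|\widehat C_nf_{n,A}|=o_{\mathbb P}(n^{-1/2})+O(n^{-2/3})$. ∎

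*Proof of Corollary 2.4.* Given the signs, both subsamples are IID, and their sizes are $n/2+o(n)$ almost surely. Theorem 2.2 applied to each gives
$$
\frac{\sqrt n}2(\widehat C_n^+-\widehat C_n^-)f=\frac1{\sqrt n}\sum_i\xi_i\phi_f(U_i)+o_{\mathbb P}(1)
$$
uniformly over $\mathcal F$. The class $\{\phi_f\}$ is Donsker by Step 3 above. The conditional multiplier central limit theorem (van der Vaart and Wellner, 1996, Theorem 2.9.6) therefore shows that the leading term converges conditionally to $\mathbb C$. The remainder is conditionally negligible in probability by Markov's inequality. ∎

### A.2 Proofs for Section 3

*Proof of Theorem 3.1(a).* If $\lambda(A)=0$, then $\mathbb C_n(A)=-\sqrt n\,C(A)$, which forces $C(A)=0$. Hence $C$ has a density $c$.

*Step 1: small sets.* We show that
$$
\lambda(B_n)\to0\quad\Longrightarrow\quad\mathbb C_n(B_n)=o_{\mathbb P}(1).\tag{A.4}
$$
The argument follows the category proof of the Vitali–Hahn–Saks theorem. Borel sets modulo null sets form a complete metric space under $\lambda(A\triangle B)$. On this space, the maps $A\mapsto\mathcal L(\mathbb C_n(A))$ are continuous for the bounded Lipschitz metric, since $\widehat C_n\le n^{d-1}\lambda$ and $C\ll\lambda$. They converge pointwise, so by Baire's theorem they are equicontinuous at some $A_0$. Consequently, $\mathbb C_n(A_n)$ has the same normal limit for all sequences $A_n\to A_0$.

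By Lyapunov's convexity theorem, there is a set $B_n'\subset B_n$ that carries half of the $C$-measure of $B_n$ and half of its Lebesgue measure in each of the $n^d$ cells. Then $Y_n':=\mathbb C_n(B_n')=\mathbb C_n(B_n)/2$. Put $Y_n=\mathbb C_n(A_0\setminus B_n)$. The variables $Y_n$, $Y_n+Y_n'$ and $Y_n+2Y_n'$ are values of $\mathbb C_n$ at sets converging to $A_0$, so they have the same normal limit. The pairs $(Y_n,Y_n')$ are therefore tight, and each subsequential limit $(Y,Y')$ satisfies
$$
2\mathbb E(Y')^2=\mathbb EY^2-2\mathbb E(Y+Y')^2+\mathbb E(Y+2Y')^2=0.
$$
This proves (A.4).

*Step 2: shifting the ranks.* Fix $j$ and $\tau\in(0,1/10)$, and let $\mathbf e_j$ be the $j$th unit vector. Define
$$
B^-=\{(t,v):\tau<t<2\tau,\ v\in[1/4,3/4]^{d-1}\},\qquad B^+=B^-+(1-3\tau)\mathbf e_j.
$$
For some $p\in(0,1/2)$, the measure $C$ is a mixture of the uniform laws on $B^-$ and $B^+$, each with weight $p$, and a third law. Generate the sample with the corresponding labels $-$, $+$ and $0$.

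Let $k=\lfloor\sqrt{np}/8\rfloor$. Choose $k$ observations with label $+$ at random, translate them onto $B^-$ and relabel them. This is possible with probability tending to one. Primes will refer to the modified sample.

Condition on the set of the $N$ indices with nonzero label. Both samples arise from their number of labels $-$ by the same Markov kernel. That number is $\mathrm{Bin}(N,1/2)$ in one sample and is shifted by $k$ in the other. These two laws are within $k/\sqrt N$ in total variation. Since $N/(2np)\to1$, the laws of the two samples are eventually within $1/4$.

Let $\Sigma=\{u:4\tau<u_j<1-4\tau\}$. Take $A_n\subset\Sigma$ with $\lambda(A_n)\to0$, and put $A_n'=A_n+(k/n)\mathbf e_j$. For each observation with $U_{ij}\in[2\tau,1-2\tau]$, the modification raises the $j$th rank by exactly $k$ and preserves the other ranks. With probability tending to one, all remaining observations have $j$th rank outside $[3\tau n,(1-3\tau)n]$ in both samples. On that event and for large $n$, we have $\widehat C_n'(A_n')=\widehat C_n(A_n)$, that is,
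$$
\sqrt n\{C(A_n')-C(A_n)\}=\mathbb C_n(A_n)-\mathbb C_n'(A_n').
$$
By (A.4) and the total variation bound, for each $\delta>0$ the right-hand side is eventually smaller than $\delta$ in absolute value with probability at least $1/2$. The left-hand side is deterministic, so it tends to zero.

*Step 3: differentiability.* Let $q_n=(n/k)\{c(\cdot+k\mathbf e_j/n)-c\}$. Since $n/k$ is of order $\sqrt n$, Step 2 shows that $\int_{A_n}q_n\,d\lambda\to0$ whenever $A_n\subset\Sigma$ and $\lambda(A_n)\to0$. Splitting $A_n$ according to the sign of $q_n$, we see that $(q_n)$ is uniformly integrable on $\Sigma$. By the Dunford–Pettis theorem, a subsequence converges weakly in $L^1(\Sigma)$. Its limit must be the distributional derivative $\partial_jc$. As $j$ and $\tau$ were arbitrary, Condition (A) follows. ∎

*Proof of Theorem 3.1(b).* Sufficiency is Theorem 2.2. Conversely, assume the stated convergence. Part (a) gives Condition (A).

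Fix $j$. For $k\ge2$ and $\tau=2^{-k}$, choose $f_k\in C_c^\infty((0,1)^d)$, supported in $\{\tau<u_j<2\tau\}$, with $|f_k|\le1$ and $\int f_k\,\partial_jc\,d\lambda\ge\frac12\int_\tau^{2\tau}\kappa_j$. By Step 1 of the proof of Theorem 2.2, the variables $\mathbb C_nf_k$ converge jointly to centered Gaussian variables $Y_k$ with standard deviations $\varsigma_k=\|\phi_{f_k}\|_{L^2(C)}$.

Let $\chi(u)=\mathbf 1(u_j<\tau)-\mathbf 1(2\tau<u_j<3\tau)$. Then $f_k\chi=0$, and $\chi$ is orthogonal in $L^2(\lambda)$ to all functions that do not depend on $u_j$. By (A.3),
$$
\int\phi_{f_k}\chi\,d\lambda=\tau\int\partial_jf_k\,dC=-\tau\int f_k\,\partial_jc\,d\lambda .
$$
By the Cauchy–Schwarz inequality, the left-hand side is at most $\varsigma_k\sqrt{2\tau/c_0}$ in absolute value. Hence $\varsigma_k\ge\frac14\sqrt{c_0}\int_\tau^{2\tau}w\kappa_j$.

Let $\mathcal F$ consist of all finite sums $\sum_{k=2}^N\pm f_k$. This class is countable and bounded by one. It is Donsker, because $\mathbb E\sum_{k>N}|\mathbb G_nf_k|\le\sum_{k>N}2^{-k/2}$ uniformly in $n$. By assumption, $\|\mathbb C_n\|_{\mathcal F}=\sum_k|\mathbb C_nf_k|$ is therefore tight. It follows that $\sum_{k\le N}|Y_k|$ is tight as $N\to\infty$.

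This sum has mean $\sqrt{2/\pi}\sum_{k\le N}\varsigma_k$ and $L^2$ norm at most $\sum_{k\le N}\varsigma_k$. The Paley–Zygmund inequality now forces $\sum_k\varsigma_k<\infty$, so $\int_0^{1/2}w\kappa_j<\infty$. The interval $(1/2,1)$ is handled by reflection. ∎

### A.3 Proofs for Section 4

*Proof of Corollary 4.1.* Assume $|f|\le1$, and let $f_n$ be obtained by averaging $f$ over each cell. Given the ranks, $\sqrt n\{\widehat I_n(f)-\widehat C_nf\}$ is centered with variance $\widehat C_n(f-f_n)^2$. Since $f_n\to f$ in $L^1(\lambda)$ and $C\ll\lambda$, the singletons $\{(f-f_n)^2/4\}$ are negligible. By Proposition 2.5, the conditional variance is $o_{\mathbb P}(1)$. The claim follows from Theorem 2.2. ∎

*Proof of Theorem 4.2.* Assume that $|f|\le1$ on $\mathcal F$, and note that $\widetilde C_nf=\widehat C_n(f\circ Q_n)$. We follow the three steps in the proof of Theorem 2.2.

Let $\alpha'_{nj}$ be the empirical process of the $U'_{ij}$. The quantile process $\sqrt n(Q_{nj}-\mathrm{id})$ equals $-\alpha_{nj}'+o_{\mathbb P}(1)$ uniformly, and it is asymptotically tight and equicontinuous. Also, $\widehat C_n\to C$ weakly almost surely. For $f\in C_c^\infty((0,1)^d)$, Taylor's formula therefore gives
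$$
\sqrt n(\widetilde C_n-\widehat C_n)f=-\sum_j\int\partial_jf(u)\alpha_{nj}'(u_j)\,dC(u)+o_{\mathbb P}(1).
$$
By (A.3) and Theorem 2.2, the asserted expansion holds for such $f$.

Next, let $(\mathcal F_n)$ be negligible with polynomial entropy. We claim that
$$
\sqrt n\,\|\widetilde C_n-C\|_{\mathcal F_n}=o_{\mathbb P}(1).\tag{A.5}
$$
Fix $j$, write $Q=Q_{nj}$, and let $f^{[j]}(t,v)=f(Q(t),v)$. Then
$$
Cf^{[j]}-Cf=\frac1n\sum_i\{g_{j,f}(U_{ij}')-Cf\}+\iint f(Q(t),v)\{c(t,v)-c(Q(t),v)\}\,dv\,dt .
$$
The first term is $o_{\mathbb P}(n^{-1/2})$ uniformly over $\mathcal F_n$, as in Step 2. If $L\|Q-\mathrm{id}\|_\infty\le1/2$, then (A.1), applied in both directions, bounds the second term in absolute value by
$$
2L\|Q-\mathrm{id}\|_\infty\,\frac1n\sum_ig_{j,|f|}(U_{ij}')+2\int_0^1\!\int_{[t,Q(t)]}\kappa_j^L(z)\,dz\,dt .
$$
The average in this bound is $o_{\mathbb P}(1)$ uniformly over $\mathcal F_n$. Using (A.2) and letting $L\to\infty$, we get $\sup_{f\in\mathcal F_n}|Cf^{[j]}-Cf|=o_{\mathbb P}(n^{-1/2})$. The same argument for $|f|$ gives $\sup_{f\in\mathcal F_n}C|f^{[j]}|=o_{\mathbb P}(1)$.

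The random classes $\{f^{[j]}:f\in\mathcal F_n\}$ obey the same entropy bound as $\mathcal F_n$. They are independent of the other quantile functions and of the $U_i$. By (F3), along a further subsequence of any subsequence they are almost surely negligible. We may therefore condition on them and repeat the argument in the next coordinate. After $d$ steps, we have
$$
\sup_{f\in\mathcal F_n}|C(f\circ Q_n)-Cf|=o_{\mathbb P}(n^{-1/2}),\qquad\sup_{f\in\mathcal F_n}C|f\circ Q_n|=o_{\mathbb P}(1).
$$
Proposition 2.5, applied conditionally on $Q_n$ in the same way, now gives (A.5).

Step 2 of the proof of Theorem 2.2 shows that the linear term in the expansion is also $o_{\mathbb P}(1)$ uniformly over $\mathcal F_n$. For a VC-subgraph class, the negligible sequences used in Step 3 have polynomial entropy. That step thus yields the uniform expansion and weak convergence. The covariance formula follows from the independence of the $d+1$ samples. ∎

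## B Auxiliary results

This appendix proves Proposition 2.5. All constants $K$ now depend only on $d$. Write $\|\cdot\|=\|\cdot\|_{\mathcal F_n}$, $\sigma=\sigma(\mathcal F_n)$ and $\mathcal R_n=\mathcal R_n(\mathcal F_n)$. By (F1), we may assume that $|f|\in\mathcal F_n$ whenever $f\in\mathcal F_n$. Let $\mathcal U$ be the sigma-field generated by the sample. The signs $\xi_i$ are independent of all other variables.

**Bins.** Fix $\varepsilon\in(0,1/2)$ and let $m=\lceil\varepsilon\sqrt n\rceil$. Take $n$ so large that $m\ge3$ and $m^2\le n/2$. Define
$$
t_b=\frac1n\Big\lceil n\sin^2\frac{\pi b}{2m}\Big\rceil\quad(0\le b\le m),\qquad T_b=(t_{b-1},t_b],\quad b^*=\min(b,m+1-b)\quad(b\in[m]).
$$
Each bin $T_b$ is a union of intervals $I_s$. Let $T(t)$ be the bin containing $t$. The lengths satisfy
$$
\frac{b^*}{2m^2}\le|T_b|\le\frac{6b^*}{m^2}\quad(b\in[m]),\qquad|T_b|\le\frac{Kw(t)}m\quad(t\in T_b,\ 1<b<m).\tag{B.1}
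$$
Indeed, before rounding, the length is $\sin(\pi/2m)\sin(\pi(2b^*-1)/2m)$, and rounding changes it by at most $1/(2m^2)$. For the last bound, use $t\ge(b-1)^2/m^2$ and $1-t\ge(m-b)^2/(2m^2)$.

Let $N_{jb}$ be the number of $i$ with $U_{ij}\in T_b$, and put $a_{ij}=n|T_b|/N_{jb}$ for these $i$. Let $\Omega_j$ be the event that $1/2\le N_{jb}/(n|T_b|)\le2$ for all $b$, and let $\Omega=\bigcap_j\Omega_j$. Chernoff's bound and (B.1) give
$$
\limsup_{n\to\infty}\mathbb P(\Omega^c)\le4d\sum_{b\ge1}e^{-b/(16\varepsilon^2)},\tag{B.2}
$$
which tends to zero with $\varepsilon$.

**Interpolation.** Given $\mathcal U$, draw independent variables $Z_{ij}$ uniformly from $\{s:I_s\subset T(U_{ij})\}$. For $0\le j\le d$, set
$$
R_i^{(j)}=(Z_{i1},\dots,Z_{ij},R_{i,j+1},\dots,R_{id}),\qquad\mu_j=\mathbb E\Big[\sum_ia_{i1}\cdots a_{ij}\langle R_i^{(j)}\rangle\,\Big|\,\mathcal U\Big].
$$
Thus $\mu_0=n\widehat C_n$, while $\mu_d$ is a weighted histogram. We bound the finite quantities
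$$
D_j=\mathbb E\big[\mathbf 1_\Omega\|\mu_j-nC\|\big],\qquad S_j=\mathbb E\Big[\mathbf 1_\Omega\Big\|\sum_i\xi_i\langle R_i^{(j)}\rangle\Big\|\Big]
$$
by descending induction on $j$.

Fix $j\in[d]$. Let $x_1<\dots<x_n$ be the ordered $j$th coordinates, let $\pi(r)$ be the index of the observation with $j$th rank $r$, and let $V_i=U_{i,-j}$. Define
$$
\varrho_{rs}=\Big(1-\frac{c(x_r,V_{\pi(s)})\,c(x_s,V_{\pi(r)})}{c(x_r,V_{\pi(r)})\,c(x_s,V_{\pi(s)})}\Big)_+,\qquad p_{rs}=\frac{\mathbf 1\{I_s\subset T(x_r)\}}{n|T(x_r)|}.
$$
The denominators are almost surely positive. The weight $a_r:=a_{\pi(r),j}$ is a function of $x=(x_1,\dots,x_n)$. On $\Omega_j$, we have for all $s$
$$
\frac12\le\sum_rp_{rs}\le2,\qquad\sum_ra_rp_{rs}=1.\tag{B.3}
$$
Finally, for $\eta\in(0,1/2]$, let
$$
\Delta_j=\mathbb E\Big[\mathbf 1_{\Omega_j}\sum_{r,s}p_{rs}(\varrho_{rs}-\eta)_+\Big].
$$

**Lemma B.1 (Exchange inequalities).** *For $j\in[d]$,*
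$$
S_{j-1}\le80S_j+4\Delta_j,\qquad D_{j-1}\le3D_j+K(S_j+\Delta_j+\eta n\sigma).
$$

*Proof.* We work on $\Omega$. Let $W_i$ be the vector $R_i^{(j)}$ without its $j$th entry, and let $s_r=Z_{\pi(r),j}$ and $\omega_i=\prod_{l<j}a_{il}$. Write $V=(V_i)$ and $W=(W_i)$. The event $\Omega$ and the weights $a_r$ and $\omega_i$ are functions of $(x,V)$.

The conditional law of $W$ given $\mathcal U$ depends only on $V$. Given $(\mathcal U,W)$, the $s_r$ are independent with $\mathbb P(s_r=s\mid\mathcal U,W)=p_{rs}$, which depends only on $x$. Hence, given $(x,V,W,(s_r))$, the permutation $\pi$ has probability proportional to
$$
\prod_rc(x_r,V_{\pi(r)}).\tag{B.4}
$$

*Step 1: disjoint pairs.* Mark each $r$ independently with probability $1/10$. Call a marked $r$ isolated if $\{r,s_r\}$ is disjoint from $\{r',s_{r'}\}$ for every other marked $r'$. Given $x$ and $s_r$, the expected number of marked $r'\ne r$ violating this is at most $(1+2+2)/10$, by (B.3). So $r$ is isolated with conditional probability at least $1/20$.

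Discard isolated indices independently, with probabilities depending on $(x,r,s_r)$, so that the remaining set $\mathcal M$ satisfies $\mathbb P(r\in\mathcal M\mid x,s_r)=1/20$. The construction uses only $x$, $(s_r)$ and independent randomness. Further conditioning on $\mathcal M$ therefore does not alter (B.4).

*Step 2: symmetry.* Accept each $r\in\mathcal M$ independently with probability $1-\varrho_{rs_r}$, and let $\mathcal M^\star$ be the accepted set. Then
$$
\mathbb P(r\in\mathcal M^\star\mid\mathcal U,W,s_r)=(1-\varrho_{rs_r})/20.\tag{B.5}
$$
Given $(x,V,W,(s_r),\mathcal M)$, the joint probability of $(\pi,\mathcal M^\star)$ factorizes over the pairs and the unpaired ranks. An accepted pair $\{r,s\}$ with $r\ne s$ contributes the factor
$$
\min\big\{c(x_r,V_{\pi(r)})c(x_s,V_{\pi(s)}),\ c(x_r,V_{\pi(s)})c(x_s,V_{\pi(r)})\big\},
$$
which is symmetric in $\pi(r)$ and $\pi(s)$. We conclude:

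> $(\ast)$ Given $(x,V,W,(s_r),\mathcal M,\mathcal M^\star)$, the law of $\pi$ is invariant under exchanging $\pi(r)$ and $\pi(s_r)$ for all $r$ in any subset of $\mathcal M^\star$.

*Step 3: the first inequality.* Let $q_s$ be the conditional probability, given $(\mathcal U,W)$, that $s=s_r$ for some $r\in\mathcal M^\star$. Put $z_s=\sum_rp_{rs}(\varrho_{rs}-\eta)_+$. The pairs are disjoint and $\eta\le1/2$, so (B.3) and (B.5) give
$$
20q_s=\sum_rp_{rs}(1-\varrho_{rs})\ge\tfrac14-z_s .
$$
Thus $0\le1-\min(1,80q_s)\le4z_s$. Since $R^{(j-1)}_{\pi(s)}=(s,W_{\pi(s)})$, contraction and Jensen's inequality yield
$$
\begin{aligned}
S_{j-1}&\le80\,\mathbb E\Big[\mathbf 1_\Omega\Big\|\sum_s\xi_sq_s\langle s,W_{\pi(s)}\rangle\Big\|\Big]+4\Delta_j\\
&\le80\,\mathbb E\Big[\mathbf 1_\Omega\Big\|\sum_{r\in\mathcal M^\star}\xi_{s_r}\langle s_r,W_{\pi(s_r)}\rangle\Big\|\Big]+4\Delta_j .
\end{aligned}
$$
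By $(\ast)$, we may replace $W_{\pi(s_r)}$ by $W_{\pi(r)}$ in the last expectation. Now $(s_r,W_{\pi(r)})=R^{(j)}_{\pi(r)}$, and the indices $s_r$, $r\in\mathcal M^\star$, are distinct. By contraction, that expectation is at most $S_j$.

*Step 4: the second inequality.* Define the measures
$$
\nu_r=a_r\omega_{\pi(r)}\langle s_r,W_{\pi(r)}\rangle,\qquad\nu_r'=a_r\omega_{\pi(s_r)}\langle s_r,W_{\pi(s_r)}\rangle,
$$
each of mass at most $2^d$. By definition, $\mathbb E[\sum_r\nu_r\mid\mathcal U]=\mu_j$. By (B.3), $\mathbb E[\sum_r\nu_r'\mid\mathcal U]=\mu_{j-1}$. Hence (B.5) gives
$$
\mu_{j-1}-\mu_j=20\,\mathbb E\Big[\sum_{r\in\mathcal M^\star}(\nu_r'-\nu_r)\,\Big|\,\mathcal U\Big]+\mathbb E\Big[\sum_r\varrho_{rs_r}(\nu_r'-\nu_r)\,\Big|\,\mathcal U\Big].\tag{B.6}
$$
An exchange at $r\in\mathcal M^\star$ interchanges $\nu_r$ and $\nu_r'$ and leaves the other accepted terms unchanged. By $(\ast)$ and contraction,
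$$
\begin{aligned}
\mathbb E\Big[\mathbf 1_\Omega\Big\|\sum_{r\in\mathcal M^\star}(\nu_r'-\nu_r)\Big\|\Big]
&=\mathbb E\Big[\mathbf 1_\Omega\Big\|\sum_{r\in\mathcal M^\star}\xi_r(\nu_r'-\nu_r)\Big\|\Big]\\
&\le2\,\mathbb E\Big[\mathbf 1_\Omega\Big\|\sum_{r\in\mathcal M^\star}\xi_r\nu_r\Big\|\Big]\le2^{d+1}S_j .
\end{aligned}
$$
The last term of (B.6), evaluated at $f$, is bounded in absolute value by $\eta(\mu_{j-1}+\mu_j)|f|+2^{d+1}\sum_sz_s$. Since $|f|\in\mathcal F_n$, we have $\mu_l|f|\le n\sigma+\|\mu_l-nC\|$ for every $l$. Altogether,
$$
D_{j-1}\le D_j+K(S_j+\Delta_j)+\eta(2n\sigma+D_{j-1}+D_j).
$$
As $\eta\le1/2$, the claim follows by rearranging. ∎

**Lemma B.2 (Rejected exchanges).** *For $j\in[d]$ and $L>0$,*
$$
\Delta_j\le K\Big\{\frac n{m^2}+\frac{nL^2}{\eta m^2}+\frac{nJ(L)}m\Big\}.
$$

*Proof.* Given $x$, the concomitants $V_{\pi(r)}$ are independent with densities $c(x_r,\cdot)$. We use two elementary inequalities, valid for $y,z\ge0$: $(1-yz)_+\le(1-y)_++(1-z)_+$ and $(2y-\eta)_+\le y^2/\eta$. Together with (A.1), they give
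$$
\mathbb E[(\varrho_{rs}-\eta)_+\mid x]\le\frac{L^2(x_r-x_s)^2}\eta+2\int_{[x_r,x_s]}\kappa_j^L .
$$
By (B.1) and (B.3), the indices $s$ with $I_s\subset T_1\cup T_m$ contribute at most $Kn/m^2$ to $\Delta_j$.

For the other indices, let $Q(t)=x_{\lceil nt\rceil}$. If $t\in I_s$ and $p_{rs}>0$, then $[x_r,x_s]\subset T(t)\cup[t,Q(t)]$. By (B.3), their contribution is at most
$$
Kn\,\mathbb E\int_{t_1}^{t_{m-1}}\Big\{\frac{L^2}\eta\big(|T(t)|^2+|Q(t)-t|^2\big)+\int_{T(t)}\kappa_j^L+\int_{[t,Q(t)]}\kappa_j^L\Big\}\,dt .
$$
By (B.1), $|T(t)|\le6/m$ and $\sum_{1<b<m}|T_b|\int_{T_b}\kappa_j^L\le KJ(L)/m$. The remaining terms are bounded by (A.2), since $m\le\sqrt n$. ∎

**Lemma B.3 (The weighted histogram).** *For fixed $\varepsilon$ and $L$, as $n\to\infty$,*
$$
D_d+S_d\le K\Big[\sqrt n\,\mathcal R_n+m+\frac nm\{L\sigma+J(L)+o(1)\}\Big].
$$

*Proof.* Let $\Pi_j$ be the operator that averages over the bins in coordinate $j$. Let $\bar C$ be the law with density $\bar c=\Pi_1\cdots\Pi_dc$.

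*Step 1: bias.* If $u_j\notin T_1\cup T_m$, then (B.1) gives $|\Pi_jc-c|\le(K/m)\Pi_j(w_j|\partial_jc|)$, where $w_j(u)=w(u_j)$. The integral of $|\Pi_jc-c|$ over the two outer slabs is at most $K/m^2$. Moreover,
$$
\bar c-c=\sum_j\Pi_1\cdots\Pi_{j-1}(\Pi_jc-c),
$$
and the positive contractions $\Pi_1\cdots\Pi_j$ converge strongly to the identity on $L^1(\lambda)$. Using $w_j|\partial_jc|\le Lc+w_j\gamma_j^L$, we obtain a function $\beta\ge0$ such that
$$
|\bar c-c|\le\frac{KL}m\,c+\beta,\qquad\int\beta\,d\lambda\le\frac{KJ(L)+o(1)}m.\tag{B.7}
$$
In particular, $\|\bar C-C\|\le K\{L\sigma+J(L)+o(1)\}/m$.

*Step 2: Rademacher averages.* Draw points $\bar U_i$ independently from $\langle R_i^{(d)}\rangle$. Unconditionally, they are IID with law $\bar C$. Let $\bar S=\mathbb E\|\sum_i\xi_i\delta_{\bar U_i}\|$, so that $S_d\le\bar S$ by Jensen's inequality.

For large $n$, (B.7) gives $\bar c\le2c+\beta$. Retain $\bar U_i$ with probability $\min\{1,2c(\bar U_i)/\bar c(\bar U_i)\}$. On average, at most $n\int\beta\,d\lambda$ points are lost. Thinning the retained points by fair coins reduces their Rademacher average by at most a factor two, again by Jensen's inequality. The surviving points have subdensity $\min(\bar c/2,c)\le c$, so in law they are also a thinning of the $U_i$. By contraction,
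$$
\bar S\le2\sqrt n\,\mathcal R_n+n\int\beta\,d\lambda.\tag{B.8}
$$

*Step 3: centering within slabs.* Let $\tau_i$ be the uniform law on $\prod_jT(U_{ij})$, so that $\mu_d=\sum_ia_{i1}\cdots a_{id}\,\tau_i$. Expanding the product of weights around one gives, on $\Omega$,
$$
\|\mu_d-n\bar C\|\le\sum_j\Big\|\sum_ia_{ij}\tau_i-n\bar C\Big\|+(d-1)\Big\|\sum_i\tau_i-n\bar C\Big\|+K\sum_{i,j}(a_{ij}-1)^2 .
$$
On $\Omega_j$,
$$
\sum_i(a_{ij}-1)^2\le2\sum_b\frac{(N_{jb}-n|T_b|)^2}{n|T_b|},
$$
and the right-hand side has mean at most $2m$. By symmetrization and Jensen's inequality, $\mathbb E\|\sum_i\tau_i-n\bar C\|\le2\bar S$.

For the first sum, let $\bar C_{jb}=\mathbb E[\tau_i\mid U_{ij}\in T_b]$. Since $\sum_b|T_b|\bar C_{jb}=\bar C$, on $\Omega_j$ we have
$$
\sum_ia_{ij}\tau_i-n\bar C=\sum_b\ \sum_{i:U_{ij}\in T_b}a_{ij}(\tau_i-\bar C_{jb}).
$$
This is the conditional centering of Bücher and Krali (2026), carried out in every slab. Given the bins of the $j$th coordinates, the summands are independent and centered, and the weights are fixed and at most two. By (F1), the expected norm on $\Omega_j$ is at most $4\bar S$.

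Thus $D_d\le K(\bar S+m)+n\|\bar C-C\|$. The lemma follows from (B.7) and (B.8). ∎

*Proof of Proposition 2.5.* Fix $M>0$ and take $\eta=M/\sqrt n$. Iterating Lemma B.1 gives
$$
D_0\le K\Big(D_d+S_d+\sum_j\Delta_j+M\sqrt n\,\sigma\Big).
$$
Since $\sigma\to0$ and $\mathcal R_n\to0$, Lemmas B.2 and B.3 imply
$$
\limsup_{n\to\infty}\mathbb E\big[\mathbf 1_\Omega\|\mathbb C_n\|\big]=\limsup_{n\to\infty}\frac{D_0}{\sqrt n}\le K\Big\{\varepsilon+\frac{J(L)}\varepsilon+\frac{L^2}{M\varepsilon^2}\Big\}.
$$
Let first $M\to\infty$ and then $L\to\infty$. The bound becomes $K\varepsilon$. Markov's inequality and (B.2), followed by $\varepsilon\to0$, complete the proof. ∎
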